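\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}
\title[Clifford's Theorem in every rank]{Clifford's Theorem and degrees of stability in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{vector bundle, subbundle, Clifford's Theorem, K3 surface}
\subjclass[2020]{Primary: 14H60; Secondary: 14H51, 14J28}

\begin{abstract}
We prove that a special semistable bundle $E$ of rank $n\ge2$ and degree $d$ on any smooth complex projective curve of genus $g\ge 2$ satisfies
$$h^0(E)\le \frac d2-\frac13\min\bigl(s_1(E),s_{n-1}(E)\bigr)+\frac{9n}8,$$
where the $s_r(E)$ are the degrees of stability. Bundles on curves lying on K3 surfaces show that $\frac13$ is the largest coefficient valid in all ranks. They show also that the coefficient $\frac12$, found by Cilleruelo and Sols in rank $2$, fails in every higher rank. On curves of bounded gonality the coefficient $\frac12$ is valid in all ranks.
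\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ denotes a smooth irreducible complex projective curve of genus $g\ge2$ and $E$ a vector bundle on $X$ of rank $n\ge2$, degree $d$ and slope $\mu=d/n$. Suppose that $E$ is {\it special}, that is $h^0(E)>0$ and $h^1(E)>0$. If $E$ is also semistable, Clifford's Theorem takes the form $h^0(E)\le\frac d2+n$ \cite[Theorem 2.1]{BGN}. One would like to know how much this bound improves as $E$ becomes more stable. Stability is measured by the integers
$$s_r(E)=rd-n\max\deg F\qquad(1\le r\le n-1),$$
with $F$ running through the subbundles of $E$ of rank $r$. These are the {\it degrees of stability}, or Segre invariants.

For $n=2$, Cilleruelo and Sols \cite{CS} proved that $h^0(E)\le\frac d2-\frac12s_1+2$. For $n=3$, Lange and Newstead \cite[Theorem 2.3]{LN} deduced from this that, in the main range of degrees,
$$h^0(E)\le \frac d2-\frac16\max(2s_2-s_1,\,2s_1-s_2)+3.$$
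When $s_1=s_2$, the coefficient has thus dropped from $\frac12$ to $\frac16$. Later refinements of Clifford's Theorem, such as those in \cite{LN2,BF,FL}, use the geometry of the curve in place of the degrees of stability; see \cite{N} for a survey. We know of no published bound of the Cilleruelo--Sols type in higher rank. Here we prove one in all ranks and find the best coefficient that is independent of the rank. Put
$$s(E)=\min\bigl(s_1(E),s_{n-1}(E)\bigr).$$

\medskip
{\bf Theorem}: {\it Every special semistable bundle $E$ of rank $n\ge2$ and degree $d$ satisfies
$$h^0(E)\le\frac d2-\frac{s(E)}3+\frac{9n}8.$$
The coefficient $\frac13$ cannot be replaced by a larger constant, even if $\frac{9n}8$ is replaced by an arbitrary function of $n$.}

\medskip
The bound is proved in section 2 (Theorem 2.4). There is no induction on the rank. Instead we tensor $E$ with an increasing chain of line bundles, starting from a pencil of minimal degree, and compare the growth of the number of sections with Riemann--Roch. The secant divisors used to build the chain are produced in section 3. The examples of section 4 show that the best coefficient in rank $n$ is at most $\frac{n-1}{3n-4}$, which tends to $\frac13$. We do not determine the best coefficient for an individual $n\ge3$. Section 5 contains a bound with coefficient $\frac12$ which involves the gonality and does not require semistability.

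\section{The bound for semistable bundles}

We write $\sigma=s(E)/n$. Since $s_{n-1}(E)=s_1(E^*)$, this number does not change when $E$ is dualized or tensored with a line bundle. Every line subbundle of $E$ has degree at most $\mu-\sigma$.

\medskip
{\bf Lemma 2.1}: {\it If $h^0(E)>0$, then $\mu\ge\sigma$ and $h^0(E)\le n(\mu-\sigma+1)$.}

\medskip
{\it Proof}: Put $j=\lceil h^0(E)/n\rceil-1\ge0$. Some non-zero section vanishes at $j$ given points, and it spans a line subbundle of degree at least $j$. Hence $j\le\mu-\sigma$.\hfill$\square$

\medskip
Let $E$ be special, and consider all special bundles $E'$ of the form $E\otimes L$ or $E^*\otimes L$ with $L$ a line bundle. By Lemma 2.1 and Serre duality, the number
$$h^0(E')-\tfrac12\deg E' \eqno(2.1)$$
takes only finitely many values on them. We call $E$ {\it extremal} if it maximizes (2.1) and has least degree among the maximizers. An upper bound for (2.1) in terms of $n$, $\sigma$ and the curve need only be proved for extremal bundles.

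Let $\gamma$ be the gonality of $X$, and fix a line bundle $A$ of degree $\gamma$ with $h^0(A)=2$. It is generated by its sections, and $2\gamma\le g+3$.

\medskip
{\bf Lemma 2.2}: {\it If $E$ is extremal, then $2h^0(E)\le n\gamma$.}

\medskip
{\it Proof}: The number (2.1) is the same for $E$ and $E^*\otimes\omega_X$, so $\mu\le g-1$. Put $k=h^0(E)$ and suppose $2k>n\gamma$. Then
$$h^0(E\otimes A)\le k+\frac{n\gamma}2.$$
Indeed, this follows from extremality if $E\otimes A$ is special, and otherwise $h^0(E\otimes A)=\chi(E)+n\gamma\le n\gamma$. The exact sequence
$$0\lra A^{-1}\lra\cO_X^{\oplus2}\lra A\lra0,\eqno(2.2)$$
tensored with $E$, now gives $h^0(E\otimes A^{-1})\ge k-\frac{n\gamma}2>0$. So $E\otimes A^{-1}$ is special and is a maximizer of smaller degree, a contradiction.\hfill$\square$

\medskip
We call a non-zero effective divisor $D$ a {\it step} for a line bundle $L$ if
$$h^0(L(D))=h^0(L)+1\quad\mbox{and}\quad h^0(L(D-p))=h^0(L)\ \mbox{ for all }p\in D.$$
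In this case $L(D)$ has a section vanishing at no point of $D$, and
$$h^1(L(D))=h^1(L)-\deg D+1.$$
The next lemma is proved in section 3.

\medskip
{\bf Lemma 2.3}: {\it Let $L$ be a line bundle of degree $\ge0$, and put $b=h^1(L)$.}
\begin{enumerate}
\item[(i)] {\it A general effective divisor $D$ of degree $b+1$ is a step for $L$, and $h^1(L(D))=0$.}
\item[(ii)] {\it If $b\ge1$, there is a step $D$ for $L$ with $2\deg D\le b+3$.}
\end{enumerate}

\medskip
A step as in (i) will be called {\it closing}, and a step as in (ii) {\it short}.

\medskip
{\bf Theorem 2.4}: {\it If $E$ is special and semistable, then}
$$h^0(E)\le\frac d2-\frac{s(E)}3+\frac{9n}8.$$

\medskip
{\it Proof}: We may assume that $E$ is extremal. Suppose that the inequality fails, and put
$$\lambda=\frac{h^0(E)}n,\qquad M=\mu-\sigma+1,\qquad y=M-\lambda,\qquad T=\mu+2-2\lambda.$$
Then $y\ge0$ by Lemma 2.1. The assumption $\lambda>\frac\mu2-\frac\sigma3+\frac98$ can be written in either of the forms
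$$6\lambda-\mu>2M+\frac{19}4,\qquad\quad T<2\lambda-2y-\frac{11}4.\eqno(2.3)$$
Together with $\sigma\ge0$ and Lemma 2.2, it also gives
$$M+1<2\lambda\le\gamma.\eqno(2.4)$$

Let $F\subset E$ be the subsheaf generated by $H^0(E)$, and let $q$ be its rank. By semistability, $\deg F\le q\mu$. For a line bundle $L$ put
$$h(L)=\frac1n\,h^0(F\otimes L).$$
By (2.4) and Lemma 2.1 we have $h^0(F\otimes A^{-1})=0$. So (2.2) gives $h(A)\ge2\lambda$.

By a {\it chain} we mean a sequence $L_0,\dots,L_j$ with $L_0=A$ and $L_i=L_{i-1}(D_i)$, where $D_i$ is a step for $L_{i-1}$. Thus $h^0(L_i)=i+2$. We write
$$e_i=\deg D_i,\qquad u_i=h(L_i)-h(L_{i-1}),\qquad v_i=e_i-u_i\ge0.$$
For a set $I$ of indices, $e(I)$, $u(I)$ and $v(I)$ denote the corresponding sums.

\medskip
{\bf Step 1}: {\it In every chain, $u_i\ge q/n$. If $I$ is a non-empty set of consecutive indices, then either $u(I)\ge\lambda$, or}
$$e(I)\le M-1,\qquad u(I)\ge\frac{e(I)}2,\qquad v(I)\le y.\eqno(2.5)$$

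Let $I=\{i,\dots,j\}$ and $D=D_i+\dots+D_j$. Given $p\in D$, let $r\in I$ be the largest index with $p\in D_r$. Then $L_r$ has a section which is non-zero at $p$, and it remains so when regarded as a section of $L_j$. Hence a general section of $L_j$ vanishes nowhere on $D$. Multiplication by this section gives a map
$$H^0(F)\lra H^0(F\otimes L_j)/H^0(F\otimes L_{i-1})$$
with kernel $H^0(F(-D))$. As $F$ is generated, this kernel has codimension at least $q$, which proves the first assertion. We also obtain
$$u(I)\ge\lambda-\frac1n\,h^0(E(-D)).$$
If $h^0(E(-D))=0$, then $u(I)\ge\lambda$. Otherwise $E(-D)$ is special. Lemma 2.1 then gives $e(I)\le M-1$ and $\frac1nh^0(E(-D))\le M-e(I)$, while extremality gives $\frac1nh^0(E(-D))\le\lambda-\frac12e(I)$. This proves (2.5).

\medskip
{\bf Step 2}: {\it If the last member $L_j$ of a chain has $h^1(L_j)=0$, then}
$$h(L_j)\le\frac1n\,\chi(E\otimes L_j),\eqno(2.6)$$
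{\it and for every subset $I\subset\{1,\dots,j\}$}
$$\sum_{i\in I}(u_i-1)\le T.\eqno(2.7)$$

Since $F$ is generated, $h^1(F\otimes L_j)=0$. As $\chi(L_j)=j+2$, Riemann--Roch gives
$$2\lambda+\sum_{i=1}^ju_i\le h(L_j)\le\frac qn(\mu+j+2).$$
Since $\mu\ge0$ and $q\le n$, this implies (2.6) and $\sum_{i=1}^j(u_i-\frac qn)\le T$. Each term of the last sum is non-negative by Step 1, and is at least $u_i-1$. This gives (2.7).

\medskip
Apply this to the chain consisting of a single closing step for $A$. By (2.4), its degree is $g-\gamma+2\ge\gamma-1>M$. So $u_1\ge\lambda$ by Step 1, and $T\ge\lambda-1$. Comparing with (2.3), we find
$$2y-\lambda+1<0.\eqno(2.8)$$

\medskip
{\bf Step 3}: {\it Choice of a chain.}

\smallskip
For any chain define
$$\tau_j=2\lambda+\sum_{i\le j}u_i-\frac1n\,\chi(E\otimes L_j).$$
Then $\tau_j=\tau_{j-1}-v_j$ and $n\tau_j\le h^1(E\otimes L_j)$. If $\tau_j>0$, then $h^1(L_j)>0$ by (2.6), and Lemma 2.1 applied to $E^*\otimes\omega_X\otimes L_j^{-1}$ gives
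$$\tau_j\le2g-2-2\mu+M-\deg L_j.\eqno(2.9)$$
Moreover, by (2.3), (2.4) and the inequality $M\ge\lambda$,
$$\tau_0=2\lambda-\mu+g-1-\gamma\ge2\lambda-\mu+\gamma-4\ge4\lambda-\mu-4>0.$$
Starting from $A$, we take short steps for as long as $\tau_j>0$. By (2.9) this process stops, say at $L_N$ with $N\ge1$. Put $t=\tau_{N-1}$, so that
$$0<t\le v_N.$$

For $1\le j\le N$ we can form a new chain by following $L_0,\dots,L_j$ with a closing step. Since $D_j$ is short, this closing step has degree
$$h^1(L_j)+1=h^1(L_{j-1})-e_j+2\ge e_j-1.\eqno(2.10)$$
If $e_j>M$, Step 1 shows that both $D_j$ and the closing step increase $h$ by at least $\lambda$. Then (2.7) gives $T\ge2\lambda-2$, contradicting (2.3). Hence $e_j\le M<2\lambda$. Either alternative of Step 1 now yields
$$v_j\le\frac{e_j}2\le u_j\quad\mbox{and}\quad v_j\le y\qquad(1\le j\le N).\eqno(2.11)$$
Put $U=\sum_{i<N}u_i$ and $V=\sum_{i<N}v_i$. We shall obtain two incompatible estimates for $2V-U+2t$.

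\medskip
{\bf Step 4}: $\ 2V-U+2t>M+\frac34$.

\smallskip
The identity $\tau_0=t+V$ says that $g-1-\gamma=t+V+\mu-2\lambda$. Since $2\gamma\le g+3$,
$$2g-2-\gamma\le3(g-1-\gamma)+4=3(t+V+\mu-2\lambda)+4.$$
We substitute this in (2.9) with $j=N-1$, using $\deg L_{N-1}=\gamma+U+V$. The result is
$$2V-U+2t\ge6\lambda-\mu-4-M,$$
and the right-hand side exceeds $M+\frac34$ by (2.3).

\medskip
{\bf Step 5}: $\ 2V-U+2t<M+\frac34$.

\smallskip
Suppose first that $V\le y$. By (2.11) we have $V\le U$ and $t\le y$. So, by (2.8),
$$2V-U+2t\le3y<\lambda+y=M.$$

Now suppose that $V>y$. Divide $\{1,\dots,N-1\}$, from left to right, into blocks $I_0,\dots,I_p$ of consecutive indices, making each block as long as possible subject to $v(I_r)\le y$. This can be done by (2.11), and $p\ge1$. For $1\le r\le p$ let $c_r$ be the first index in $I_r$. Then $v(I_{r-1}\cup\{c_r\})>y$, so Step 1 gives $u(I_{r-1})+u_{c_r}\ge\lambda$. Therefore
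$$2v(I_{r-1})-u(I_{r-1})\le(2y-\lambda+1)+(u_{c_r}-1).$$
For the last block, (2.11) gives $2v(I_p)-u(I_p)\le v(I_p)\le y$. Adding these inequalities, and using (2.8) and $p\ge1$, we get
$$2V-U\le3y-\lambda+1+\sum_{r=1}^p(u_{c_r}-1).\eqno(2.12)$$

Extend $L_0,\dots,L_N$ by a closing step $D_{N+1}$. By (2.11), $u_N\ge\frac12e_N\ge t$. By Step 1, (2.10) and the inequality $e_N<2\lambda$,
$$u_{N+1}\ge\min\left(\lambda,\frac{e_N-1}2\right)=\frac{e_N-1}2\ge t-\frac12.$$
So (2.7), applied to the indices $c_1,\dots,c_p,N,N+1$, gives
$$\sum_{r=1}^p(u_{c_r}-1)+2t\le T+\frac52.$$
Combining this with (2.12) and (2.3), we obtain
$$2V-U+2t\le3y-\lambda+T+\frac72<\lambda+y+\frac34=M+\frac34.$$

Steps 4 and 5 contradict each other, and the theorem follows.\hfill$\square$

\medskip
{\bf Remark 2.5}: For $n=3$ and $s_1=s_2$, Theorem 2.4 doubles the coefficient in \cite[Theorem 2.3]{LN}. When one of $s_1$, $s_2$ is much larger than the other, the bound in \cite{LN} can be the stronger one. We do not know whether $\frac{9n}8$ can be lowered to $n$.

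\section{Secant divisors}

This section contains the proof of Lemma 2.3. Part (ii) is an existence statement for secant planes of a classical kind (see \cite[Chapter VIII]{ACGH} and \cite{CM}). We prove it in order to have the exact constant. The intersection numbers which occur are of Krawtchouk type, like those in \cite{CS}.

We use the following facts about the symmetric product $X^{(e)}$. Let $x$ be the class of the locus of divisors containing a given point, and let $\theta$ be the pull-back of the theta class. Then
$$x^{e-i}\theta^i=i!\binom gi.$$
For a line bundle $B$ on $X$, the bundle $B^{[e]}$ with fibre $H^0(B|_D)$ at $D$ has total Chern class
$$c(B^{[e]})=(1-x)^{e-\deg B+g-1}\exp\frac{\theta}{1-x}$$
(see \cite[Chapter VIII, \S2]{ACGH}).

\medskip
{\it Proof of Lemma 2.3}: Put $B=\omega_X\otimes L^{-1}$, so that $h^0(B)=b$.

(i) Among $b+1$ general points, any $b$ impose independent conditions on $H^0(B)$. The assertion follows by Riemann--Roch.

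(ii) Put $e=\lfloor\frac{b+3}2\rfloor\ge2$. It is enough to find an effective divisor $D$ of degree $e$ with $h^0(L(D))>h^0(L)$, because a minimal subdivisor with this property is a step. Suppose there is none. By Riemann--Roch, the evaluation map $H^0(B)\otimes\cO\to B^{[e]}$ on $X^{(e)}$ is then surjective. Its kernel $W$ is a bundle of rank $b-e\le e-2$, and $c(W)=c(B^{[e]})^{-1}$.

Put $\alpha=e-\deg B+g-1$ and
$$P(z)=(1-z)^{-\alpha-g}(1-2z)^g=\sum_{i\ge0}p_iz^i.$$
The formulas above give $c_i(W)\cdot x^{e-i}=p_i$ for $i\le e$. Hence $p_{e-1}=p_e=0$. The identity
$$(1-z)(1-2z)P'(z)=(\alpha-g-2\alpha z)P(z)$$
yields the recurrence
$$(i+1)p_{i+1}=(3i+\alpha-g)p_i-2(i-1+\alpha)p_{i-1}.$$
So $p_i=0$ for all $i\ge e-1$, and $P$ is a polynomial. However $\alpha+g=e+\deg L+1>0$, so $P$ has a pole at $z=1$. This is a contradiction.\hfill$\square$

\section{Examples}

We now show that the coefficient in Theorem 2.4 is optimal. Let $S$ be a K3 surface with $\operatorname{Pic}(S)=\mathbb ZH$, where $H$ is ample and $H^2=2p-2$. Such surfaces exist for all $p\ge2$. Let $X\in|2H|$ be a smooth curve. Its genus is $g=4p-3$, and $H|_X$ is a theta characteristic with $p+1$ sections. We tensor $H|_X$ with the restriction of a stable bundle on $S$ having $c_1=0$ and small $c_2$. This keeps almost all the sections and makes the degrees of stability large. On $S$, stability always means slope stability with respect to $H$.

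\medskip
\begin{center}
{\bf (a) Stable bundles on $S$}
\end{center}

The following lemma is a weak form of known existence results (compare \cite{Y}). What matters is that the bound on $c_2$ does not depend on $p$, and we include a short proof.

\medskip
{\bf Lemma 4.1}: {\it For every $n\ge2$ there is a stable bundle $\mathcal F$ on $S$ of rank $n$ with $c_1(\mathcal F)=0$ and $c_2(\mathcal F)\le2n^2$.}

\medskip
{\it Proof}: Take $2n^2$ distinct points $x_i\in S$. The kernel of a general map $\cO_S^{\oplus n}\to\bigoplus\CC_{x_i}$ is semistable, with $c_1=0$ and $c_2=2n^2$. It is simple, since an endomorphism is a constant matrix preserving $2n^2$ general hyperplanes. The moduli space of simple sheaves on a K3 surface is smooth \cite{M}. So this kernel lies in a family of semistable torsion-free sheaves over a smooth irreducible base, whose Kodaira--Spencer map is everywhere bijective. It suffices to show that some member is stable, for we can then take its double dual.

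Suppose not. Then each member $G$ fits into an exact sequence
$$0\lra G_1\lra G\lra G_2\lra0,$$
where $G_i$ is semistable and torsion-free of rank $n_i>0$, with $c_1(G_i)=0$. Some component of the relative Quot-scheme of such quotients dominates the base. By generic smoothness, at a general point of it every first-order deformation of $G$ extends to the sequence. Hence the map
$$\Ext^1(G,G)\lra\Ext^1(G_1,G)\lra\Ext^1(G_1,G_2)$$
is zero. The cokernels of the two arrows embed in $\Ext^2(G_2,G)$ and $\Ext^2(G_1,G_1)$. For semistable sheaves of equal slope, the dimension of $\Hom$ is at most the product of the ranks. So Serre duality gives
$$\dim\Ext^1(G_1,G_2)\le nn_2+n_1^2\le n^2.$$
On the other hand, the numbers $c_2(G_i)$ have sum $2n^2$ and are non-negative by Bogomolov's inequality. By Riemann--Roch,
$$\dim\Ext^1(G_1,G_2)\ge n_1c_2(G_2)+n_2c_2(G_1)-2n_1n_2\ge\frac{3n^2}2,$$
a contradiction.\hfill$\square$

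\medskip
\begin{center}
{\bf (b) Restriction to $X$}
\end{center}

To estimate the degrees of stability we use an elementary transformation along $X$, as in the proof of Bogomolov's restriction theorem \cite[\S7.3]{HL}.

\medskip
{\bf Proposition 4.2}: {\it Let $p>n^3+1$ and let $\mathcal F$ be as in Lemma 4.1. Then $E=\mathcal F(H)|_X$ is a special stable bundle of degree $d=n(g-1)$, and}
$$h^0(E)\ge\frac d2-n(p-1)-2n^2,\qquad s(E)\ge\frac{3n-4}{n-1}\,n(p-1)-2n^3.$$

\medskip
{\it Proof}: We have $d=2nH^2=4n(p-1)=n(g-1)$. By stability, $h^0(\mathcal F(-H))=h^2(\mathcal F(H))=0$. Hence
$$h^0(E)\ge\chi(\mathcal F(H))\ge n(p+1)-2n^2.$$
This gives the first inequality. Since $\chi(E)=0$, it also shows that $E$ is special.

Let $Q$ be a quotient bundle of $\mathcal F|_X$ of rank $\rho$, where $0<\rho<n$. Let $\mathcal F'$ be the kernel of $\mathcal F\to Q$. Then $\mathcal F(-2H)\subset\mathcal F'\subset\mathcal F$ and
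$$c_1(\mathcal F')=-2\rho H,\qquad\ch_2(\mathcal F')=2\rho H^2-c_2(\mathcal F)-\deg Q.$$
Let the Harder--Narasimhan factors of $\mathcal F'$ have ranks $r_i$ and first Chern classes $-a_iH$. Thus $\sum r_i=n$ and $\sum a_i=2\rho$. Since $\mathcal F$ is stable, every non-zero subsheaf of $\mathcal F'$ has negative slope, and every non-zero torsion-free quotient has slope greater than that of $\mathcal F(-2H)$. So $0<a_i/r_i<2$.

By Bogomolov's inequality \cite[Theorem 3.4.1]{HL}, a semistable torsion-free sheaf of rank $r$ has $\ch_2\le c_1^2/2r$. Applying this to each factor, we obtain
$$\deg Q\ge(p-1)\left(4\rho-\sum\frac{a_i^2}{r_i}\right)-2n^2.\eqno(4.1)$$
As $a_i/r_i\le2-\frac1n$, it follows that $\deg Q\ge\frac{2\rho}n(p-1)-2n^2>0$. So $\mathcal F|_X$ is stable, and hence so is $E$.

Now let $\rho=1$. Either there is one factor, with $a_1=2$, or there are two, with $a_1=a_2=1$. Accordingly $\sum a_i^2/r_i$ equals $\frac4n$ or $\frac1{r_1}+\frac1{n-r_1}$. Both numbers are at most $\frac n{n-1}$. By (4.1), every quotient line bundle $Q$ of $\mathcal F|_X$ therefore satisfies
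$$\deg Q\ge\frac{3n-4}{n-1}(p-1)-2n^2.$$
Since $\mathcal F|_X$ has degree $0$, the least degree of such a quotient is $s_{n-1}(E)/n$. This proves the required estimate for $s_{n-1}(E)$. The same argument for $\mathcal F^*$ proves it for $s_1(E)$.\hfill$\square$

\medskip
Let $\kappa_n$ be the supremum of the numbers $\kappa$ for which
$$h^0(E)-\frac d2+\kappa\,s(E)$$
is bounded above as $E$ runs through the special semistable bundles of rank $n$ on all curves. Using Theorem 2.4, and letting $p\to\infty$ in Proposition 4.2, we get the following.

\medskip
{\bf Corollary 4.3}: {\it For every $n\ge2$,
$$\frac13\le\kappa_n\le\frac{n-1}{3n-4}=\frac13+\frac1{9n-12}.$$
In particular $\inf_n\kappa_n=\lim_{n\to\infty}\kappa_n=\frac13$, and $\kappa_n<\frac12$ for $n\ge3$.}\hfill$\square$

\medskip
This completes the proof of the theorem stated in the introduction.

\medskip
{\bf Remark 4.4}: For $n=2$ the upper bound in Corollary 4.3 is $\frac12$, and it is attained by \cite{CS}. It is natural to ask whether $\kappa_n=\frac{n-1}{3n-4}$ for all $n$.

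\section{A bound for arbitrary special bundles}

Lemmas 2.1 and 2.2 make no use of semistability. They show that the coefficient of Cilleruelo and Sols persists in all ranks on curves of bounded gonality. Note that $s(E)$ may now be negative.

\medskip
{\bf Proposition 5.1}: {\it Let $X$ have gonality $\gamma$. Then every special bundle $E$ of rank $n\ge2$ and degree $d$ on $X$ satisfies
$$h^0(E)\le\frac d2-\frac{s(E)}2+\frac{n(\gamma+2)}4.$$
In particular, if $X$ is hyperelliptic, then $h^0(E)\le\frac12(d-s(E))+n$.}

\medskip
{\it Proof}: We may assume that $E$ is extremal. Lemma 2.1 gives $h^0(E)\le d-s(E)+n$, and Lemma 2.2 gives $h^0(E)\le\frac{n\gamma}2$. The assertion is the average of these two inequalities.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris: {\it Geometry of Algebraic Curves I}. Springer, 1985.
\bibitem{BF} B. Bakker and G. Farkas: The Mercat Conjecture for stable rank 2 vector bundles on generic curves. arXiv:1511.03253.
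\bibitem{BGN} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead: Geography of Brill--Noether loci for small slopes. J. Algebraic Geom. 6 (1997), 645--669.
\bibitem{CS} J. Cilleruelo and I. Sols: The Severi bound on sections of rank two semistable bundles on a Riemann surface. Ann. of Math. 154 (2001), 739--758.
\bibitem{CM} M. Coppens and G. Martens: Secant spaces and Clifford's theorem. Compositio Math. 78 (1991), 193--212.
\bibitem{FL} S. Feyzbakhsh and C. Li: Higher rank Clifford indices of curves on a K3 surface. arXiv:1810.10825.
\bibitem{HL} D. Huybrechts and M. Lehn: {\it The Geometry of Moduli Spaces of Sheaves}, 2nd edition. Cambridge University Press, 2010.
\bibitem{LN} H. Lange and P. E. Newstead: On Clifford's theorem for rank-3 bundles. Rev. Mat. Iberoamericana 22 (2006), 287--304.
\bibitem{LN2} H. Lange and P. E. Newstead: Clifford indices for vector bundles on curves. arXiv:0811.4680.
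\bibitem{M} S. Mukai: Symplectic structure of the moduli space of sheaves on an abelian or K3 surface. Invent. Math. 77 (1984), 101--116.
\bibitem{N} P. E. Newstead: Higher rank Brill--Noether theory and coherent systems: open questions. arXiv:2108.08169.
\bibitem{Y} K. Yoshioka: Irreducibility of moduli spaces of vector bundles on K3 surfaces. arXiv:math/9907001.
\end{thebibliography}

\end{document}
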